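\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pp}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\numberwithin{equation}{section}

\title[Surfaces with $K^2=2\chi-2$ and $p_g\geq5$]{A short classification of surfaces with $K^2=2\chi-2$ and $p_g\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Mart\'i S\'anchez's classification of minimal surfaces of general type with $K^2=2\chi-2$ and $p_g\geq5$. The canonical map is controlled by the index theorem, parity and Castelnuovo's bound. When it has degree $2$, a single contraction of the quotient surface yields all the double cover models, including the genus $2$ pencils.
\medskip

\noindent\textbf{Keywords:} surfaces of general type, canonical involution, double covers.

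\noindent\emph{2020 Mathematics Subject Classification:} 14J29.
\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces of general type lie on or above the Noether line $K^2=2\chi-6$, and those with $K^2\leq2\chi-4$ are described in Horikawa's papers \cite{ho}. On the line $K^2=2\chi-2$, Bauer and Pignatelli \cite{bp} treated the surfaces with $p_g=4$ and a canonical involution, and Mart\'i S\'anchez \cite{ms} treated those with $p_g\geq5$. We give a simpler proof of the latter classification. The following statement collects Theorems 3.6 and 5.2 and Propositions 4.3 and 6.2 of \cite{ms}.

\begin{thm}\label{main}
Let $S$ be a minimal surface of general type with $K_S^2=2\chi-2$ and $p_g\geq5$, and let $\phi$ be its canonical map. Exactly one of the following holds.
\begin{enumerate}
\item[(Ia)] $\phi$ is birational, $|K_S|$ has no base points and $p_g\leq7$.
\item[(Ib)] $\phi$ is birational, the base scheme of $|K_S|$ is one simple point and $p_g=5$.
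\item[(II)] $\phi$ has degree $2$ onto a rational surface, and the corresponding involution has $t=0$, $2$ or $4$ isolated fixed points.
\end{enumerate}
In case {\rm(II)} the surface is as follows.
\begin{enumerate}
\item[(IIa)] If $t=0$, then $p_g\leq12$ and $S$ is the minimal model of a double cover of $\FF_r$, $r\leq3$. The branch curve lies in $|8C_0+(10+4r)f|$, and its essential singularities are $12-p_g$ points of multiplicity $4$.
\item[(IIb)] If $t=2$, then $p_g\leq8$ and $S$ is the minimal model of a double cover of either
\begin{enumerate}
\item[(1)] a weak Del Pezzo surface $T$ of degree $p_g+1$, branched on a curve in $|-4K_T|$ whose essential singularities are two $(3,3)$-points; or
\item[(2)] $\FF_r$, $r\leq2$, branched on a fibre and on a curve in $|8C_0+(9+4r)f|$. The essential singularities of this curve are $8-p_g$ points of multiplicity $4$ and one $(4,4)$-point, at which the fibre is tangent to it.
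\end{enumerate}
\item[(IIc)] If $t=4$, then $S$ has a unique genus $2$ pencil, which is the pull-back of a ruling of the canonical image by lines. In Horikawa's model the essential singularities of the branch curve are of type $(I_k)$, $(II_k)$, $(III_k)$, $(IV_k)$ with $k\leq2$, or $(V)$.
\end{enumerate}
\end{thm}

In \cite{ms} the division into types rests on Horikawa's bound for canonical pencils \cite{ho}, on the classification of triple canonical surfaces \cite{mp}, and on results about the lines $K^2=3p_g-7$ and $K^2=3p_g-6$ \cite{ak,ko}. The three values of $t$ are then studied separately, using a contraction result of \cite{ccm} for $t=0,2$ and Reider's theorem \cite{re} for $t=4$.

We use none of these results. For type (II), let $W$ be the resolved quotient and $B$ the image of the fixed curve. We contract $(-1)$-curves on which $4K_W+B$ is negative, for all $t$ at once, with no need to bound $K^2$ on intermediate surfaces. Either a genus $2$ pencil appears, or we reach an equation
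\[
4e+2t+s=8
\]
in non-negative integers, from which the other models are read off. Apart from textbook tools, we quote only Horikawa's description of genus $2$ fibres \cite{ho2}. It serves only for the last sentence of (IIc), which is phrased in its terms.

Adjunction on the quotient is not a new idea. It is carried out in stages in \cite{bp}, following Reid \cite{reid}, and then in \cite{ms,lin}. It is also remarked in \cite{bp} that it would handle $t=4$ at the price of heavier computations. What we add is the uniform argument of Sections 4 and 5, which avoids those computations, and the direct proofs of Section 3. Smaller borrowings are indicated where they occur.

Section 2 contains the numerical preliminaries, and Section 3 proves the division into types. Section 4 constructs the contraction, and Sections 5 and 6 deduce the descriptions of the three types (II).

\medskip
\noindent\emph{Notation.} The ground field is $\mathbb C$. Throughout, $S$ is as in Theorem \ref{main}, $K=K_S$ and $p=p_g(S)$. We write $\equiv$ for linear equivalence, which on a rational surface agrees with numerical equivalence. A \emph{ruling} of a smooth rational surface is a base point free pencil of rational curves, and genus $2$ pencils are also understood to be base point free. On $\FF_r$ we denote by $f$ a fibre and by $C_0$ a section with $C_0^2=-r$.

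Let $x_1,\dots,x_n$ be points of a smooth surface, possibly infinitely near, and let $\tau$ be their blow-up, with total exceptional divisors $E_j$. A curve $\Gamma$ has these points, with multiplicities $m_j\geq3$, as its \emph{essential singularities} if $\tau^*\Gamma-\sum m_jE_j$ is a reduced curve with at most simple (ADE) singularities. An \emph{$(m,m)$-point} is a pair of such points of multiplicity $m$, the second in the first neighbourhood of the first. These assigned multiplicities are the ones computed in the proofs of \cite{bp,ms}. They include degenerate, non-ordinary singularities: for instance, a branch singularity $y^3=x^7$ affects $K^2$ and $\chi$ exactly as $y^3=x^6$ does.

We freely use the following standard facts \cite{bhpv}: Noether's inequality, the index theorem, the double cover formulas, the connectedness of canonical divisors, and the fact that the $(-2)$-curves of $S$ form ADE configurations. By \emph{parity} we mean that $K_XD+D^2$ is even for every divisor $D$ on a smooth surface $X$.

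\section{Involutions with rational quotient}

\begin{lem}\label{index}
We have $q(S)=0$ and $K^2=2p\geq10$. Let $G$ be a nef divisor on $S$. If $KG\leq4$, then $G^2=0$ and $KG$ is even. If $KG=5$, then $G^2=1$.
\end{lem}
\begin{proof}
If $q>0$, then $S$ has a connected \'etale cover of degree $4$. This cover is minimal with $K^2=2\chi-8$, against Noether's inequality. So $q=0$ and $K^2=2p$. The rest follows from $0\leq10G^2\leq(KG)^2$ and parity.
\end{proof}

Let $\iota$ be an involution of $S$ with rational quotient and $t$ isolated fixed points. Blowing up these points gives
\[
\begin{CD}V@>h>>S\\ @V\pi VV @VVV\\ W@>>>S/\iota\end{CD}
\]
with $W$ smooth. The double cover $\pi$ is branched on a smooth curve $B+A\equiv2L$. Here $A=A_1+\dots+A_t$ consists of the disjoint $(-2)$-curves coming from the isolated fixed points. Set
\[
H=2K_W+B,\qquad F=4K_W+B=2K_W+H.
\]
Then $\pi^*H\equiv2h^*K$, so $H$ is nef, $H^2=4p$ and $HA_i=0$. Part (i) of the next lemma is well known, see \cite{bp,ccm}.

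\begin{lem}\label{quot}
\begin{enumerate}
\item[(i)] $HF=8-2t$ and $h^0(2K_W+L)=2-t/2$. In particular $t\in\{0,2,4\}$.
\item[(ii)] Let $D$ be a nef divisor on $W$. If $HD\leq5$, then $D^2=0$. If $HD\leq4$, then moreover $HD$ is even and $DA_i=0$ for all $i$.
\item[(iii)] If $W$ has a ruling $|f|$ with $Hf=2$, then $t=4$ and $|f|$ induces a genus $2$ pencil on $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The double cover formulas give $(K_W+L)^2=p-t/2$ and $L(K_W+L)=2p-2$. Hence $K_WH=2K_W(K_W+L)=4-2p-t$. It follows that $HF=8-2t$ and, by Riemann--Roch, that $\chi(2K_W+L)=2-t/2$. Numerically $K_W+L=\frac12H+\frac12A$, with $H$ nef and big and $A$ smooth. So $2K_W+L$ has no higher cohomology, by Kawamata--Viehweg vanishing \cite{km}.

(ii) Apply Lemma \ref{index} to the nef divisor $G=h_*\pi^*D$, which has $KG=HD$ and $G^2=2D^2+\sum(DA_i)^2$.

(iii) We have $Bf=6$, and $Af=0$ by (ii). This gives the pencil. Also $(2K_W+L)f=-1$, so $h^0(2K_W+L)=0$ and $t=4$.
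\end{proof}

\section{The canonical map}

Write $|K|=|M|+Z$, where $Z$ is the fixed part, and let $\Sigma\subset\pp^{p-1}$ be the image of $\phi$.

\begin{lem}\label{nopencil}
$\Sigma$ is a surface.
\end{lem}
\begin{proof}
Otherwise, since $q=0$, we have $M\equiv(p-1)G$ for a pencil $|G|$ with irreducible general member. From $0<(p-1)KG\leq2p$ and Lemma \ref{index} we get $G^2=0$ and $KG=2$. So $|G|$ is a genus $2$ pencil and $GZ=KZ=2$.

The hyperelliptic involution $\iota$ of this pencil has rational quotient. By Lemma \ref{quot}(iii) it has an isolated fixed point $x$. All $2$-forms on $S$ are anti-invariant and $d\iota_x=-1$, so they all vanish at $x$ (cf.\ \cite[Lemma 1.3]{bp}). Thus $x\in Z$.

Split $Z=Z_h+Z_v$ into horizontal and vertical parts. Then $Z_h$ cuts a canonical divisor on the general $G$. Since canonical divisors of $S$ are connected, $Z_h$ meets every connected component of $Z_v$.

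Suppose that $Z_h$ is reduced. It has at most two components, so $p_a(Z_h)\geq-1$. By adjunction,
\[
4\geq2KZ_h=2p-4+2p_a(Z_h)+Z_hZ_v .
\]
This forces $p_a(Z_h)=-1$ and $Z_v=0$. So $Z$ consists of two disjoint sections exchanged by $\iota$, contradicting $x\in Z$.

Hence $Z_h=2\Gamma$, where $\Gamma$ is a section fixed pointwise by $\iota$, and $x\in Z_v$. Adjunction gives $3K\Gamma=p-5+\Gamma Z_v>0$, so $KZ_v=0$. Thus a chain of $(-2)$-curves joins $x$ to the point $y$ of $\Gamma$ in the same fibre. The shortest such chain is unique, so $\iota$ preserves each of its curves and nodes.

An invariant $(-2)$-curve through an isolated fixed point contains exactly two fixed points. Both are isolated, because the strict transform of the curve on $V$ is a pull-back from $W$ and so has even self-intersection. Moving along the chain, we find that $y$ is an isolated fixed point, which is absurd.
\end{proof}

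Let $\rho:\tilde S\to S$ resolve the base points of $|M|$, and let $\mu_j\geq1$ be their multiplicities. A general member $C$ of the resulting free system is smooth and irreducible, with $C^2=\deg\phi\cdot\deg\Sigma$. We have
\begin{align*}
\delta&:=2p-C^2=KZ+MZ+\textstyle\sum\mu_j^2,\\
\gamma&:=g(C)-C^2-1=\tfrac12\bigl(MZ+\textstyle\sum\mu_j(\mu_j+1)\bigr).
\end{align*}
If $Z\neq0$, then $MZ=KM-M^2$ is positive by connectedness and even by parity. So $\delta=0$ means that $|K|$ is free, and $\delta=1$ means that its base scheme is one simple point. Moreover $\gamma\geq0$, and $\gamma>0$ if $\delta>0$.

Write $a_+=\max(a,0)$. Castelnuovo's bound \cite[III.2]{acgh} says that an irreducible nondegenerate curve of degree $d$ in $\pp^{p-2}$ has geometric genus at most
\begin{equation}\label{cast}
\sum_{k\geq1}\bigl(d-1-k(p-3)\bigr)_+ .
\end{equation}
In the next proof, the birational case extends the argument of \cite[Lemma 3.5]{ms}, and the use of parity on the lines of a scroll comes from \cite[\S2]{mp}.

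\begin{thm}\label{types}
$S$ is of exactly one of the types {\rm(Ia)}, {\rm(Ib)}, {\rm(II)}.
\end{thm}
\begin{proof}
The types are mutually exclusive. Since $\deg\Sigma\geq p-2$ and $C^2\leq2p$, we have $\deg\phi\leq3$.

\emph{Degree $1$.} Applying \eqref{cast} to the image of $C$, with $d=2p-\delta$, gives
\[
\gamma\leq1-p+(5-\delta)_++(8-p-\delta)_++(11-2p-\delta)_+ .
\]
The right side is non-increasing in $p$ and in $\delta$. It is negative at $(p,\delta)=(8,0)$, and zero at $(6,1)$ and $(5,2)$. Hence $p\leq7$, and $\delta>0$ only if $(p,\delta)=(5,1)$. These are types (Ia) and (Ib).

\emph{Degree $2$.} Here $3\leq\deg\Sigma\leq p$, so by \eqref{cast} a general hyperplane section of $\Sigma$ has geometric genus $g\leq2$. On a resolution of $\Sigma$, the hyperplane class is nef and has canonical degree $2g-2-\deg\Sigma<0$. So all plurigenera vanish, and $\Sigma$ is rational because $q(S)=0$. By Lemma \ref{quot}(i), $S$ is of type (II).

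\emph{Degree $3$.} Here $\deg\Sigma=p-2$ and $\delta=6-p\in\{0,1\}$. A surface of minimal degree is the Veronese surface or a rational normal scroll, possibly a cone. In the first case $p=6$, $\delta=0$ and $K\equiv2G$ with $G^2=3$, against parity.

In the second case, let $\tilde G$ be a general member of the pencil without fixed part induced on $\tilde S$ by the lines of the scroll, so that $C\tilde G=3$. Let $m$ be the multiplicity of $G=\rho_*\tilde G$ at the base point of $|K|$, with $m=0$ if there is none. Then $KG=3+m$ and $G^2\geq m^2$, so $G^2\geq m^2+1$ by parity. The index theorem gives $(3+m)^2\geq10(m^2+1)$, that is, $(3m-1)^2\leq0$. No integer satisfies this.
\end{proof}

\section{Surfaces of type $(II)$}

From now on $S$ is of type (II), and we use the notation of Section 2 for its canonical involution.

Let $\sigma:W\to Y$ be a birational morphism onto a smooth surface. It blows up points $x_j$, with total exceptional divisors $E_j\subset W$. Put $m_j=BE_j$ and write $D_Y=\sigma_*D$. We use the same letter for a fibre on $Y$ and its pull-back to $W$. The surface $S$ is the minimal model of the double cover of $Y$ branched on $B_Y+A_Y$.

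The divisor $H_Y$ is nef. Since $HE_j=m_j-2\geq0$ and $FE_j=m_j-4$, we have
\begin{equation}\label{push}
H_Y^2=4p+\sum(m_j-2)^2,\qquad H_YF_Y=8-2t+\sum(m_j-2)(m_j-4).
\end{equation}

\begin{lem}\label{nodal}
\begin{enumerate}
\item[(i)] Suppose that $\sigma$ contracts $A$. Then each $A_i$ has the form $E_j-E_k$. The $2t$ indices that occur are distinct, and they are exactly those with odd multiplicity.
\item[(ii)] Suppose that $Y=\FF_r$, $Af=0$, $Bf=8$ and all $m_j$ are even. Then the $A_i$ come in couples $E_j-E_k$, $f-E_j-E_k$. These involve $t$ distinct indices, all with multiplicity $4$.
\end{enumerate}
In both cases the essential singularities of $B_Y$ are the points $x_j$ with $m_j\geq3$.
\end{lem}
\begin{proof}
Each $A_i$ is the strict transform of an exceptional curve or of a fibre. As $A_i^2=-2$, its class is $E_j-E_k$, with $x_k$ in the first neighbourhood of $x_j$, or $f-E_j-E_k$. Two such classes are orthogonal only if they have no common index or form a couple as in (ii). Since $(B+A)E_j$ is even, $m_j$ is odd precisely when $j$ occurs in exactly one $A_i$. For a couple, $BA_i=0$ gives $m_j=m_k$ and $m_j+m_k=8$. This proves (i) and (ii).

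If $x_k$ is infinitely near to $x_j$, then $E_j-E_k$ is effective, so $m_j\geq m_k$ because $H$ is nef. Hence $\sigma$ factors through the blow-up $P$ of $Y$ at the points with $m_j\geq3$. The remaining $E_j$ are orthogonal to every $A_i$, hence to $K_W+L$. So the $A_i$ and $K_W+L$ are pull-backs from $P$, and $V$ is a crepant resolution of the double cover of $P$ branched on the reduced curve $B_P+A_P$. This cover therefore has only Du Val singularities, which means that its branch curve has only simple singularities.
\end{proof}

\begin{prop}\label{contr}
One of the following holds.
\begin{enumerate}
\item[(a)] $W$ has a ruling $|f|$ with $Hf=2$.
\item[(b)] $t=2$ and there is $\sigma:W\to T$ with $F_T\equiv0$, four $m_j$ equal to $3$ and the others equal to $2$.
\item[(c)] There is $\sigma:W\to Y=\FF_r$ with $F_Y\equiv ef$, where $e=2-t/2$, and all $m_j\in\{2,4\}$.
\end{enumerate}
\end{prop}
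\begin{proof}
Starting from $W$, contract $(-1)$-curves on which the image of $F$ is negative, as long as there are any. This gives $\sigma:W\to T$ with all $m_j\in\{2,3\}$. Let $s$ be the number of $m_j$ equal to $3$.

\smallskip
\noindent\textbf{Step 1:} \emph{If $F_T$ is not nef, then {\rm(a)} holds.}

We have $F_T=2K_T+H_T$ with $H_T$ nef. By the cone theorem for smooth surfaces \cite[Theorems 1.24 and 1.28]{km}, $F_T$ is negative on a $(-1)$-curve, on a line $\ell$ of $T=\pp^2$, or on a fibre $f$ of $T=\FF_r$. The first case is excluded by construction. In the second $H_T\ell\leq5$ and $\ell^2=1$, against Lemma \ref{quot}(ii). In the third $0<Hf<4$, so $Hf=2$ by the same lemma.

\smallskip
\noindent\textbf{Step 2:} \emph{If $F_T$ is nef, then {\rm(b)} holds or $s=0$.}

By \eqref{push}, $H_TF_T=8-2t-s$. If $t=0$, then $B\equiv2L$, so $s=0$ and $F_T$ is divisible by $2$. Apply Lemma \ref{quot}(ii) to $\frac12\sigma^*F_T$ if $t=0$, and to $\sigma^*F_T$ if $t\geq2$. We obtain $F_T^2=0$. By parity $K_TF_T=-2e$ for an integer $e$, and $H_TF_T=(F_T-2K_T)F_T=4e$. Thus
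\[
4e+2t+s=8,\qquad e\geq0 .
\]
If $e=0$, then $F_T\equiv0$ by the index theorem. If $s>0$, then $t\neq0$, and the only solution is $(e,t,s)=(0,2,4)$. This is (b).

\smallskip
\noindent\textbf{Step 3:} \emph{If $F_T$ is nef and $s=0$, then {\rm(c)} holds.}

Now $e=2-t/2$. It is enough to find a ruling $|f|$ of $T$ with $F_T\equiv ef$. Indeed, contracting $(-1)$-curves in its fibres then leads to some $\FF_r$, and each new $E_j$ has $FE_j=0$, that is, $m_j=4$.

If $e=0$ any ruling will do, so we need only exclude $T=\pp^2$. In that case $H=\sigma^*H_T$ with $H_T$ ample, so $\sigma$ contracts $A$. Lemma \ref{nodal}(i) then gives $s=2t=8$, a contradiction.

If $e>0$ the argument is standard (cf.\ \cite[Lemma 4.1]{ms}). The class $D=F_T/e$ is integral and nef, with $D^2=0$ and $K_TD=-2$, so $h^0(D)\geq2$ by Riemann--Roch. A moving component $f$ of a general member of $|D|$ has $f^2\geq0$ and $Df=0$. By the index theorem it is a positive multiple of $D$. Adjunction gives $K_Tf=-2$, so $f\equiv D$ and $|f|$ is a ruling.
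\end{proof}

\section{Surfaces of types $(IIa)$ and $(IIb)$}

Case (a) of Proposition \ref{contr} forces $t=4$, by Lemma \ref{quot}(iii). So parts (IIa) and (IIb) of Theorem \ref{main} follow from the next two propositions.

\begin{prop}\label{dp}
In case {\rm(b)}, $p\leq8$ and $S$ is as in {\rm(IIb)(1)}.
\end{prop}
\begin{proof}
We have $B_T\equiv-4K_T$ and $H_T\equiv-2K_T$. So $-K_T$ is nef, and $K_T^2=p+1$ by \eqref{push}. Hence $T$ is a weak Del Pezzo surface and $p+1\leq9$.

By Lemma \ref{quot}(i), $2K_W+L$ is effective. It has degree $-1$ on each $A_i$, so $2K_W+L\equiv A+N$ with $N\geq0$. Then $F\equiv A+2N$, and $F_T\equiv0$ shows that $\sigma$ contracts $A$. By Lemma \ref{nodal}(i), the four points of multiplicity $3$ form two $(3,3)$-points, and there is no other essential singularity.
\end{proof}

\begin{prop}\label{ruled}
In case {\rm(c)}, $p\leq12-2t$, and so $t\neq4$. If $t=0$, then $S$ is as in {\rm(IIa)}. If $t=2$, then $S$ is as in {\rm(IIb)(2)}.
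\end{prop}
\begin{proof}
From $F_Y\equiv ef$ we get
\[
B_Y\equiv8C_0+(8+e+4r)f,\qquad H_Y\equiv4C_0+(4+e+2r)f .
\]
The inequality $H_YC_0\geq0$ gives $r\leq2+e/2$. Since $H_Y^2=32+8e$, formula \eqref{push} shows that exactly $12-t-p$ of the $m_j$ equal $4$.

As $Hf=4$, Lemma \ref{quot}(ii) gives $Af=0$, so Lemma \ref{nodal}(ii) applies. The essential singularities of $B_Y$ are these $12-t-p$ points, and $t$ of them occur in the curves $A_i$. Hence $t\leq12-t-p$, which is the stated bound.

If $t=0$, then $e=2$ and we have (IIa). If $t=2$, then $e=1$, and we may write $A_1=E_j-E_k$ and $A_2\equiv f-E_j-E_k$. So $(x_j,x_k)$ is a $(4,4)$-point of $B_Y$, and $A_Y$ is a fibre passing through both $x_j$ and $x_k$. There are $8-p$ further points of multiplicity $4$, and we have (IIb)(2).
\end{proof}

\begin{remark}
The only $(-1)$-curves of $V$ are those over the $A_i$. So in (IIa) and (IIb)(1), where $A_Y=0$, the surface $S$ is the minimal resolution of the double cover. In (IIb)(2) one must also contract the $(-1)$-curve over the branch fibre. The words ``minimal resolution'' in \cite[Theorem 5.2]{ms} are to be read as including this contraction.
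\end{remark}

\section{Surfaces of type $(IIc)$}

The following proposition completes the proof of Theorem \ref{main}.

\begin{prop}
If $t=4$, then $S$ is as in {\rm(IIc)}.
\end{prop}
\begin{proof}
By Proposition \ref{ruled}, we are in case (a) of Proposition \ref{contr}. So $S$ has a genus $2$ pencil $|G|$, by Lemma \ref{quot}(iii). The rest goes as in \cite[\S6]{ms}.

A second genus $2$ pencil $|G'|$ would give $K(G+G')=4$ and $(G+G')^2>0$, against Lemma \ref{index}. Since $K|_G=K_G$ and $\phi$ is generically finite, $\phi$ maps the general $G$ two-to-one onto a line. As $\deg\phi=2$, the pencil is the pull-back of this family of lines.

Finally, Horikawa \cite{ho2} represents a relatively minimal genus $2$ fibration over $\pp^1$ birationally as a double cover of a $\pp^1$-bundle. In his model, each fibre containing essential singularities of the branch curve is of type $(I_k)$, $(II_k)$, $(III_k)$, $(IV_k)$ or $(V)$. If $\nu(*)$ counts the fibres of type $(*)$, then \cite[Theorem 3]{ho2} states that
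\[
K^2-2\chi+6=\nu(V)+\sum_{k\geq1}\Bigl((2k-1)\bigl(\nu(I_k)+\nu(III_k)\bigr)+2k\bigl(\nu(II_k)+\nu(IV_k)\bigr)\Bigr).
\]
The left side equals $4$, so only $k\leq2$ can occur.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AK]{ak} T. Ashikaga, K. Konno, \emph{Algebraic surfaces of general type with $c_1^2=3p_g-7$}, Tohoku Math. J. 42 (1990), 517--536.

\bibitem[BHPV]{bhpv} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BP]{bp} I. Bauer, R. Pignatelli, \emph{Surfaces with $K^2=8$, $p_g=4$ and canonical involution}, Osaka J. Math. 46 (2009), 799--820.

\bibitem[CCM]{ccm} A. Calabri, C. Ciliberto, M. Mendes Lopes, \emph{Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. 359 (2007), 1605--1632.

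\bibitem[Ho1]{ho} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$}, I, Ann. of Math. 104 (1976); II--IV, Invent. Math. 37 (1976), 47 (1978), 50 (1978/79).

\bibitem[Ho2]{ho2} E. Horikawa, \emph{On algebraic surfaces with pencils of curves of genus $2$}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 79--90.

\bibitem[KM]{km} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Ko]{ko} K. Konno, \emph{Algebraic surfaces of general type with $c_1^2=3p_g-6$}, Math. Ann. 290 (1991), 77--107.

\bibitem[Li]{lin} Z. Lin, \emph{Surfaces with $\chi=5$, $K^2=9$ and a canonical involution}, arXiv:1606.05932.

\bibitem[MS]{ms} M. Mart\'i S\'anchez, \emph{Surfaces with $K^2=2\chi-2$ and $p_g\geq5$}, arXiv:1003.3469.

\bibitem[MP]{mp} M. Mendes Lopes, R. Pardini, \emph{Triple canonical surfaces of minimal degree}, Internat. J. Math. 11 (2000), 553--578.

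\bibitem[Rd]{reid} M. Reid, \emph{Surfaces of small degree}, Math. Ann. 275 (1986), 71--80.

\bibitem[Re]{re} I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\end{thebibliography}

\end{document}
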